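\documentclass[a4paper,11pt,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{mathtools,amssymb,amsthm,esint}
\usepackage{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\B}{\mathbb{B}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\loc}{\mathrm{loc}}
\DeclareMathOperator{\dist}{dist}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[A short proof of optimal regularity for Bernoulli problems]{A short proof of optimal
regularity for vectorial and higher order Bernoulli problems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the abstract $L^\infty$ estimate from which De Philippis, Hirsch and
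Nahon derive the optimal regularity for vectorial and higher order Bernoulli problems. The
argument is a single Campanato iteration, for an excess that contracts on every ball with no
error term. It uses neither a BMO bound nor a decay estimate for the density of the zero set.
It also shows that the modulus of the highest derivative of a minimizer, truncated from below
at a universal level, is H\"older continuous.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

\subsection{Background}

Shape optimization for plates, elastic bodies and viscous flows gives rise to functionals of
the type
\begin{equation}\label{eq_energy}
\int_{\B_1}\big(Q(\nabla^n u)+\chi_{\nabla^m u\neq0}\big),
\qquad u\in H^n(\B_1,\R^p),\quad 0\leq m<n,
\end{equation}
where $Q$ is an elliptic quadratic form and $\B_1\subset\R^d$ is the unit ball. We call $u$ a
\emph{local minimizer} if no perturbation in $H^n_0(\B_1,\R^p)$ lowers its energy. The best
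regularity one can hope for is $\nabla^n u\in L^\infty_\loc$.

For the scalar Dirichlet energy, this bound is due to Alt and Caffarelli~\cite{AC81} when
$u\geq0$, and to Alt, Caffarelli and Friedman~\cite{ACF84} when $u$ changes sign. Their tools,
the maximum principle and a monotonicity formula, are missing for general systems. There,
Campanato's method gives H\"older continuity of $\nabla^{n-1}u$ but stops short of the
endpoint; see~\cite{HLP24,Fra25}.

The endpoint was reached by De Philippis, Hirsch and Nahon~\cite{DHN26}, through an abstract
estimate that also covers the Stokes system and scalar stationary solutions in the plane. (For
stationary solutions in higher dimensions, see the subsequent work~\cite{Res26}.) Their proof
of this estimate, the only one we know of, has the following stages.
\begin{itemize}
\item A first iteration gives a BMO bound.
\item The density of the zero set is shown to drop at the next scale whenever the mean is
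large compared with the oscillation.
\item A second iteration, which follows the mean, the oscillation and the density together,
propagates this condition to all smaller scales.
\item A contradiction argument bounds the means near the free boundary, and interior estimates
turn this into a pointwise bound.
\end{itemize}
Related schemes appear in~\cite{ALS13,FS14} for obstacle-type problems and in~\cite{DS20} for
the one-phase problem. The purpose of this note is to replace these stages by one contraction
inequality.

\subsection{Main results}

Write $\B_{z,r}=z+r\B_1$. The \emph{boundary} $\F_\phi$ of a measurable map $\phi$ on $\B_1$
consists of the points $z\in\B_1$ such that every ball $\B_{z,r}\subset\B_1$ meets both
$\{\phi=0\}$ and $\{\phi\neq0\}$ in positive measure. The following is \cite[Th.~1]{DHN26},
which is stated there for some $\alpha=\alpha(d,K)>0$.

\begin{theorem}\label{th_main}
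Let $d,p\geq1$, $K\geq0$ and $\alpha\in(0,1)$. Let $\phi\in L^2(\B_1,\R^p)$, and suppose that
to each ball $B=\B_{z,r}\subset\B_1$ one can associate $\phi_B\in L^2(B,\R^p)$ with
\begin{gather}
\int_B|\phi-\phi_B|^2\leq|B\cap\{\phi=0\}|,\label{eq_hyp1}\\
r\Vert\nabla\phi_B\Vert_{L^\infty(\B_{z,r/2})}
\leq K\left(\fint_B\Big|\phi_B-\fint_B\phi_B\Big|^2\right)^{\frac12}.\label{eq_hyp2}
\end{gather}
If $\F_\phi\neq\emptyset$, then
\[
|\phi(z)|\leq C\left(1+\dist(z,\F_\phi)^\alpha\Vert\phi\Vert_{L^2(\B_1)}\right)
\qquad\text{for a.e. }z\in\B_{1/2},
\]
where $C$ depends only on $d$, $K$ and $\alpha$.
\end{theorem}

Our argument gives a stronger statement, in which the free boundary does not appear.

\begin{proposition}\label{prop_holder}
There are $M,C_0>0$, depending only on $d$, $K$ and $\alpha$, with the following property. If
$\phi$ satisfies \eqref{eq_hyp1} and \eqref{eq_hyp2}, then $G:=\max(M,|\phi|)$ satisfies
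\[
G(z)\leq M+C_0\Vert\phi\Vert_{L^2(\B_1)}\qquad\text{and}\qquad
|G(y)-G(z)|\leq C_0|y-z|^\alpha\Vert\phi\Vert_{L^2(\B_1)}
\]
for all Lebesgue points $z\in\B_{1/2}$ and $y\in\B_{z,1/8}$ of $\phi$.
\end{proposition}

Theorem~\ref{th_main} follows by taking $y$ in the zero set of $\phi$, where $G=M$.

\subsubsection{Regularity of minimizers}

We say that $Q$ is \emph{elliptic} if, for some $\lambda>0$, we have
$Q(\xi^{\otimes n}\otimes v)\geq\lambda|\xi|^{2n}|v|^2$ for all $\xi\in\R^d$ and $v\in\R^p$.
The next statement contains \cite[Cor.~2 and~6]{DHN26}, and adds the H\"older continuity of
the truncation.

\begin{corollary}\label{cor_min}
Let $Q$ be elliptic, let $\alpha\in(0,1)$, and let $u$ be a local minimizer
of~\eqref{eq_energy}. There are $M,C>0$, depending only on $d,p,n,Q,\alpha$, such that
$\max(M,|\nabla^nu|)$ has a representative in $C^{0,\alpha}_\loc(\B_1)$ and, if
$\F_{\nabla^mu}\neq\emptyset$,
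\[
|\nabla^nu(z)|\leq C\left(1+\dist(z,\F_{\nabla^mu})^\alpha
\Vert\nabla^nu\Vert_{L^2(\B_1)}\right)\qquad\text{for a.e. }z\in\B_{1/2}.
\]
In particular $u\in W^{n,\infty}_\loc(\B_1,\R^p)$. The same conclusions hold, with $n=1$ and
$m=0$, for local minimizers of $\int_{\B_1}(|\nabla u|^2+\chi_{u\neq0})$ among divergence-free
vector fields.
\end{corollary}

Wherever else \cite{DHN26} uses Theorem~\ref{th_main}, our proof can be substituted for the
original one. The result on vector-valued stationary solutions \cite[Th.~8]{DHN26} needs a
further argument of a different nature, which we do not revisit.

\subsection{Idea of the proof}

On a given ball, let $a$ be the modulus of the mean of $\phi$ and let $D$ be its mean
oscillation. Comparison with $\phi_B$ reduces $D$ at the next scale, up to an error of the
order of the square root of the density of $\{\phi=0\}$. Fix a large level $M$ and set
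$s=(M-a)_+$. We make two observations.
\begin{itemize}
\item[--] On its zero set, $\phi$ lies at distance exactly $a$ from its mean. By Chebyshev's
inequality, the error is therefore at most a multiple of $(D+s)/M$.
\item[--] From one scale to the next, $s$ decreases by at most a multiple of $D$.
\end{itemize}
For suitable constants $\Lambda$ and $M$, these facts imply that the excess
$E=(\Lambda D-s)_+$ contracts by a fixed factor, whether the mean is large or small. Since $E$
also controls the increments of $\max(M,a)$, it only remains to sum a geometric series.

The comparison step and the summation are Campanato's~\cite{Cam63,Gia83}, and in the present
setting the former is also the first step of~\cite{DHN26} (Lemma~9 there). The principle that a
perturbation becomes negligible on balls where the mean gradient is large is familiar from the
work of Chipot and Evans~\cite{CE86}, and it underlies the dichotomies
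of~\cite{ALS13,FS14,DS20,DHN26}. Continuity of a truncated gradient is known for very
degenerate equations~\cite{SV10,CF14}. Our contribution is the excess $E$ and its unconditional
contraction.

\subsection{Notation and organization of the paper}

Section~\ref{sec_proof} contains the whole proof of Theorem~\ref{th_main}. The only outside
result it needs is Lebesgue's differentiation theorem. Corollary~\ref{cor_min} is derived in
Section~\ref{sec_appl}.

We write $t_+=\max(t,0)$ and, for a ball $B$ and $f\in L^2(B,\R^p)$,
\[
\Vert f\Vert_B=\left(\fint_B|f|^2\right)^{\frac12},\qquad
D(f,B)=\Big\Vert f-\fint_Bf\Big\Vert_B=\min_{c\in\R^p}\Vert f-c\Vert_B.
\]
Thus $D(\cdot,B)$ is a seminorm, and $D(f,B)\leq\Vert f\Vert_B$.

\section{Proof of Theorem~\ref{th_main}}\label{sec_proof}

Let $\phi$ satisfy \eqref{eq_hyp1} and \eqref{eq_hyp2}. Choose $\tau>0$ so small that
\begin{equation}\label{eq_tau}
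(K+2)\tau\leq\tau^\alpha\leq\tfrac12,
\end{equation}
which forces $\tau\leq\frac14$, and set $L=\tau^{-d/2}$, $\Lambda=L/\tau$ and $M=4L\Lambda$.
For a ball $B\subset\B_1$ define
\begin{align*}
a(B)&=\Big|\fint_B\phi\Big|,& s(B)&=\big(M-a(B)\big)_+,\\
g(B)&=\max\big(M,a(B)\big),& E(B)&=\big(\Lambda D(\phi,B)-s(B)\big)_+.
\end{align*}

\begin{lemma}\label{lem_step}
If $B=\B_{z,r}\subset\B_1$ and $B'=\B_{y,\tau r}\subset\B_{z,r/2}$, then
\[
E(B')\leq\tau^\alpha E(B)\qquad\text{and}\qquad|g(B')-g(B)|\leq E(B).
\]
\end{lemma}

\begin{proof}
Write $a,s,D$ for $a(B),s(B),D(\phi,B)$, and $a',s',D'$ for the same quantities on $B'$. Since
$\Vert f\Vert_{B'}\leq L\Vert f\Vert_B$ for every $f$,
\begin{equation}\label{eq_mean}
|a'-a|\leq\Big\Vert\phi-\fint_B\phi\Big\Vert_{B'}\leq LD.
\end{equation}
On $\{\phi=0\}$ we have $M\leq a+s=|\phi-\fint_B\phi|+s$. Hence, by~\eqref{eq_hyp1},
\begin{equation}\label{eq_cheb}
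e:=\Vert\phi-\phi_B\Vert_B\leq\Vert\chi_{\phi=0}\Vert_B\leq\frac{D+s}{M}.
\end{equation}
By~\eqref{eq_hyp2},
$D(\phi_B,B')\leq\tau r\Vert\nabla\phi_B\Vert_{L^\infty(B')}\leq K\tau D(\phi_B,B)
\leq K\tau(D+e)$. As $K\tau\leq L$, this gives
\[
D'\leq D(\phi_B,B')+\Vert\phi-\phi_B\Vert_{B'}\leq K\tau D+2Le.
\]
Now $s'\geq s-LD$ by~\eqref{eq_mean}, and $2L\Lambda e\leq\frac12(D+s)$ by~\eqref{eq_cheb}.
Using $\frac12\leq L=\tau\Lambda$ and then~\eqref{eq_tau}, we obtain
\[
\Lambda D'-s'\leq K\tau\Lambda D+\frac{D+s}{2}-s+LD
\leq(K+2)\tau\Lambda D-\frac s2\leq\tau^\alpha(\Lambda D-s).
\]
Taking positive parts proves the first inequality.

The second follows from $|a'-a|\leq\Lambda D$. Indeed, if $a\geq M$ then
$|g(B')-g(B)|\leq\Lambda D=E(B)$, and if $a<M$ then
$|g(B')-g(B)|=(a'-M)_+\leq(a+\Lambda D-M)_+=E(B)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop_holder}]
Let $\B_{z,r}\subset\B_1$ and let $y\in\B_{z,r/4}$ be a Lebesgue point of $\phi$. Because
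$\tau\leq\frac14$, Lemma~\ref{lem_step} applies to any two consecutive balls of the sequence
$\B_{z,r},\B_{y,\tau r},\B_{y,\tau^2r},\dots$, along which $g$ tends to $G(y)$. Summing the
increments of $g$,
\begin{equation}\label{eq_sum}
|G(y)-g(\B_{z,r})|\leq\sum_{j\geq0}\tau^{j\alpha}E(\B_{z,r})\leq2E(\B_{z,r}).
\end{equation}
Now let $z\in\B_{1/2}$ be a Lebesgue point, and put
$N=\Vert\phi\Vert_{\B_{z,1/2}}\leq|\B_{1/2}|^{-1/2}\Vert\phi\Vert_{L^2(\B_1)}$. Then
$g(\B_{z,1/2})\leq M+N$ and $E(\B_{z,1/2})\leq\Lambda N$, so \eqref{eq_sum} gives
$G(z)\leq M+(1+2\Lambda)N$.

If $y\in\B_{z,1/8}\setminus\{z\}$ is another Lebesgue point, choose $k\geq0$ with
$\tau^{k+1}\leq8|y-z|<\tau^k$. We apply \eqref{eq_sum} with $r=\tau^k/2$ to both $y$ and $z$,
and then Lemma~\ref{lem_step} $k$ times:
\[
|G(y)-G(z)|\leq4E(\B_{z,\tau^k/2})\leq4\tau^{k\alpha}\Lambda N
\leq4\Lambda(8/\tau)^\alpha|y-z|^\alpha N.\qedhere
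\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th_main}]
Let $z\in\B_{1/2}$ be a Lebesgue point of $\phi$ and let $\delta=\dist(z,\F_\phi)$. If
$\delta\geq\frac18$, the first bound in Proposition~\ref{prop_holder} suffices. Otherwise, for
every $\rho\in(\delta,\frac18)$ the ball $\B_{z,\rho}$ meets $\{\phi=0\}$ in positive measure,
so it contains a Lebesgue point $y$ with $\phi(y)=0$. As $G(y)=M$, the second bound gives
\[
|\phi(z)|\leq G(z)\leq M+C_0\rho^\alpha\Vert\phi\Vert_{L^2(\B_1)},
\]
and we let $\rho\downarrow\delta$.
\end{proof}

\section{Applications to minimizers of Bernoulli problems}\label{sec_appl}

The verification of \eqref{eq_hyp1} and \eqref{eq_hyp2} for minimizers is that
of~\cite[Sec.~3]{DHN26}, and we include it for completeness. It relies on the classical
interior estimate for elliptic systems with constant coefficients, a consequence of the
Caccioppoli and Sobolev inequalities (see~\cite{Gia83,Bar16}). Namely, if $Q$ is elliptic and
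$w\in L^2(\B_{z,r},\R^p)$ is a distributional solution of the Euler--Lagrange system of
$\int Q(\nabla^nw)$, then $w$ is smooth and
\begin{equation}\label{eq_interior}
r\Vert\nabla w\Vert_{L^\infty(\B_{z,r/2})}\leq K\Vert w\Vert_{\B_{z,r}},\qquad K=K(d,p,n,Q).
\end{equation}

\begin{proof}[Proof of Corollary~\ref{cor_min}]
By Plancherel's theorem, $\int Q(\nabla^nw)\geq\lambda\int|\nabla^nw|^2$ for
$w\in H^n_0(B,\R^p)$ and any ball $B\subset\B_1$. So $\int_BQ(\nabla^nv)$ has a unique minimizer
$v$ in $u+H^n_0(B,\R^p)$. The equation for $v$ and the minimality of $u$ yield
\begin{align*}
\lambda\int_B|\nabla^n(u-v)|^2&\leq\int_BQ(\nabla^n(u-v))
=\int_B\big(Q(\nabla^nu)-Q(\nabla^nv)\big)\\
&\leq|B\cap\{\nabla^mu=0\}|\leq|B\cap\{\nabla^nu=0\}|,
\end{align*}
since $\nabla^nu=0$ almost everywhere on $\{\nabla^mu=0\}$. This is \eqref{eq_hyp1} for
$\phi=\sqrt\lambda\,\nabla^nu$ and $\phi_B=\sqrt\lambda\,\nabla^nv$. Applying
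\eqref{eq_interior} to each $n$-th derivative of $v$ minus its mean gives \eqref{eq_hyp2}.

Both hypotheses are preserved under $\phi\mapsto\phi(z+r\,\cdot)$, so
Proposition~\ref{prop_holder} gives the H\"older continuity near every point of $\B_1$. The
pointwise bound follows from Theorem~\ref{th_main}, because $\F_{\nabla^mu}\subset\F_\phi$. To
see this inclusion, note that a ball centered on $\F_{\nabla^mu}$ meets $\{\phi=0\}$ in positive
measure. If $\phi$ vanished almost everywhere in that ball, $\nabla^mu$ would be a nonzero
polynomial there, with a zero set of positive measure, which is impossible.

In the divergence-free case, let $v$ minimize the Dirichlet energy among divergence-free fields
in $u+H^1_0(B,\R^d)$. The energy comparison is unchanged. Moreover $\Delta v$ is both curl-free
and divergence-free, so $\Delta^2v=0$, and \eqref{eq_hyp2} follows from \eqref{eq_interior} for
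the bilaplacian.
\end{proof}

\begin{remark}
It is asked in \cite[Rem.~3]{DHN26} whether $\Vert\nabla^nu\Vert_{L^\infty(\B_{1/2})}$ is
bounded by a universal constant as soon as $\F_u\neq\emptyset$. This fails for solutions that
change sign. Let $d=2$, $h=tx_1x_2$ with $t>0$, and let $u$ minimize
$\int_{\B_1}(|\nabla u|^2+\chi_{u\neq0})$ in $h+H^1_0(\B_1)$. As above,
\[
\int_{\B_1}|\nabla(u-h)|^2\leq|\{u=0\}|\leq\pi,
\]
so $\Vert\nabla u\Vert_{L^2(\B_{1/2})}\to\infty$ as $t\to\infty$. On the other hand $u\neq h$,
since cutting $h$ off to zero on a small disk $\B_\rho$ costs $O(t^2\rho^4)$ in Dirichlet energy
and saves $\pi\rho^2$ in area. Hence $|\{u=0\}|>0$. As $u\not\equiv0$ and $\B_1$ is connected,
$\F_u\neq\emptyset$.
\end{remark}

\end{document}
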